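\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Singlet pairs and triplets form the exact yrast states of slowly rotating Bose mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that condensates of $p$-wave pairs are the unique ground states of $A$ weakly repulsive trapped bosons at fixed angular momentum $L$, and we determine where this solution ends. For two components, the proof covers all $L$ up to the majority population for contact, Coulomb, and softened dipolar forces. In nearly balanced mixtures with contact forces the solution extends further, to the sharp limit $L/A=5/7$. With three or more components, the sharp limit is $2/3$ for contact forces and $4/5$ for Coulomb forces. We also prove the conjecture that the boson triplet condensate is the ground state at $L=A$.
\end{abstract}

\maketitle

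An exact eigenstate of an interacting many-body system is most useful when it is also known to be the ground state. For the Laughlin state this is immediate, because it is annihilated by a positive interaction~\cite{Laughlin}. Slowly rotating Bose gases have a large interaction energy and require a different argument. For a single component, Bertsch and Papenbrock~\cite{BP} conjectured the form of the yrast states, i.e., the lowest states at given angular momentum $L$. These were shown to be eigenstates in Refs.~\cite{SW,PB} and ground states in Refs.~\cite{HV,VHI}.

Less has been established for mixtures. Bargi {\it et al.}~\cite{Bargi} found numerically that the yrast energy of two components takes a simple form as long as $L$ does not exceed the larger population. Papenbrock, Reimann, and Kavoulakis~\cite{PRK} explained this by constructing exact eigenstates from isospin-singlet $p$-wave pairs. They identified these as ground states by comparison with numerical spectra. Composite-fermion approximations were developed later~\cite{Meyer}. Three components were studied in Refs.~\cite{HM,R1,R2}. Reijnders {\it et al.}~\cite{R1} proved that a condensate of singlet triplets is an eigenstate of $A$ bosons at $L=A$, and conjectured that it is the ground state. From numerical and mean-field results they also proposed a sequence of yrast states in which triplets first appear at $L\approx2A/3$~\cite{R2}.

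In this Letter we prove the ground-state property of the pair and triplet condensates. We also extend the two-component solution beyond the range of Refs.~\cite{Bargi,PRK} and locate its end. Our main tool is an identity that writes the interaction as a function of the occupation numbers plus a sum of squares.

We consider $A$ bosons with $K\ge2$ components in a harmonic trap. The interaction is the same for all components and is weak, so that only the orbitals $\phi_a=z^a/\sqrt{a!}$ of the lowest Landau level contribute (Gaussians are omitted). An orbital wave function is a homogeneous polynomial of degree $L$ in $z_1,\ldots,z_A$. Each copy of an irreducible representation of the permutation group whose Young diagram has at most $K$ rows yields one SU($K$) multiplet~\cite{FH}. For two components with populations $1\le N\le M$, the allowed diagrams are $[A-\tau,\tau]$ with $\tau\le N$, and the isospin is $A/2-\tau$.

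The Hamiltonian is
\begin{equation}
\label{ham}
H=\sum_{i<j}V_{l_{ij}},\qquad V_l=\int(1-2\beta)^l\,d\rho(\beta).
\end{equation}
Here $l_{ij}=\frac12(z_i-z_j)(\partial_i-\partial_j)$ is the relative angular momentum, and $\rho\neq0$ is a finite positive measure on $(0,\frac12]$. We write $\alpha=1-\beta$ and $m_p=\int\beta^p d\rho$. The contact interaction has unit weight at $\beta=1/2$. A Gaussian potential $e^{-\lambda r^2}$ has $V_l=(1+2\lambda)^{-l-1}$. Thus Eq.~(\ref{ham}) includes all positive superpositions of Gaussians with finite $V_0$, such as the Coulomb potential and the softened dipolar potential $(r^2+r_0^2)^{-3/2}$.

Let $R=\sum_i z_i/A$ and $D=\sum_i\partial_i$. The angular momentum of the center of mass, $L_c=RD$, is conserved. The orthogonal projector onto $L_c=0$ is $P_0\psi(z)=\psi(z-R)$. The pair condensates of Ref.~\cite{PRK} are the multiplets generated by
\begin{equation}
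\label{pair}
\Psi_{L,\tau}=P_0\chi_{L,\tau},\qquad
\chi_{L,\tau}=e_{L-\tau}(z_{2\tau+1},\ldots,z_A)\prod_{k=1}^{\tau}(z_{2k-1}-z_{2k}),
\end{equation}
where $e_k$ is an elementary symmetric polynomial and $0\le\tau\le\min(L,A-L)$. Their energies are
\begin{equation}
\label{energy}
E_{L,\tau}=m_0\binom A2-(m_1-m_2)AL-m_2\,\tau(A+1-\tau).
\end{equation}
We denote the lowest of these by $E_*$. It has $\tau=\min(L,A-L)$. We also define
\begin{equation}
\ell_c=\frac{m_2}{3m_3}=\frac23\,\frac{V_0-2V_1+V_2}{V_0-3V_1+3V_2-V_3}\ \ge\ \frac23 .
\end{equation}
The contact interaction has $\ell_c=2/3$. The Coulomb interaction, with $V_l\propto4^{-l}\binom{2l}{l}$, has $\ell_c=4/5$.

Our results are as follows. Throughout, $C$ denotes a sufficiently large constant that depends only on the interaction and may change from line to line.

(i) For two components, any interaction~(\ref{ham}), and $L\le M$, the unique yrast state is the pair condensate with $\tau=\min(L,N)$.

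(ii) For any $K$ and any interaction~(\ref{ham}), the pair condensate with energy $E_*$ is the unique yrast multiplet if $L\le A/2$, or if $L<A$ and $(\ell_c-L/A)(A-L)\ge C$. For $K\ge3$ this fails at large $A$ when $L/A\to\ell$ with $\ell_c<\ell<1$. For the contact interaction it holds whenever
\begin{equation}
\label{explicit}
L\le\lfloor 2A/3\rfloor-2,
\end{equation}
and for $K\ge3$ and large $A$ it fails at $L=\lfloor 2A/3\rfloor$.

(iii) For two components and the contact interaction, the pair condensate with $\tau=A-L$ is the unique yrast state whenever
\begin{equation}
\label{fiveseventh}
M<L\le\tfrac57A-CA^{4/5}.
\end{equation}
If $L/A\to\ell$ with $5/7<\ell<1$ and $\limsup M/A<\ell$, no state~(\ref{pair}) is an yrast state at large $A$.

(iv) For $K\ge3$, the contact interaction, and $L=A=3q$, the unique yrast multiplet is the triplet condensate. Its orbital part is a product of $q$ three-particle Vandermonde determinants, and its energy is $11A(A-3)/48$.

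In (ii) and (iv) the minimum is taken over all populations. For $L>M$, the multiplet in (ii) has a member with populations $N$ and $M$, so (ii) also extends the two-component solution for the other interactions.

The physical picture is clearest in a balanced mixture. Each unit of angular momentum creates one pair, until all bosons are paired at $L=A/2$. This is where the range of Ref.~\cite{PRK} ends. Each further unit breaks one pair and puts both partners into the orbital $\phi_1$. This continues until it pays to occupy $\phi_2$ macroscopically. A third component allows this without deforming the cloud. With two components the density must acquire a quadrupole deformation, whose cost delays the transition from $2/3$ to $5/7$.

Let us prove (i). We adapt the splitting of the interaction used for one component in Refs.~\cite{HV,VHI}, and define $W_l$ by
\begin{equation}
V_l=m_0-2(m_1-m_2)\,l-m_2\,[1-(-1)^l]+W_l .
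\end{equation}
Then $W_0=W_1=W_2=0$ and $W_{l+2}-W_l=\int4\alpha\beta\,[1-(1-2\beta)^l]\,d\rho$, so $W_l>0$ for $l\ge3$. We have $\sum_{i<j}l_{ij}=A(L-L_c)/2$. The operator $(-1)^{l_{ij}}$ exchanges $z_i$ and $z_j$, and the sum of all exchanges equals $\binom A2-\tau(A+1-\tau)$ in the representation $[A-\tau,\tau]$. In this representation,
\begin{equation}
\label{split}
H=E_{L,\tau}+(m_1-m_2)AL_c+\sum_{i<j}W_{l_{ij}} .
\end{equation}
The last two terms are nonnegative. They vanish precisely when
\begin{equation}
\label{kernel}
D\Psi=0\quad\mbox{and}\quad(\partial_i-\partial_j)^3\Psi=0\quad\mbox{for all } i,j .
\end{equation}

Let ${\cal M}$ be the space of multilinear polynomials of degree $L$. It contains each diagram $[A-\tau,\tau]$ with $\tau\le\min(L,A-L)$ once, generated by $\chi_{L,\tau}$, and no others. Every state in $P_0{\cal M}$ satisfies Eq.~(\ref{kernel}), and we recover Eq.~(\ref{energy}). The projection $P_0\chi$ vanishes only if $R$ divides $\chi$. For multilinear $\chi$ this requires $\chi\propto R$, so only $\Psi_{1,0}$ vanishes. Finally, every state has $\tau\le L$, because at least $A-L$ bosons occupy $\phi_0$. As $E_{L,\tau}$ decreases with $\tau$, Eq.~(\ref{split}) shows that the state in (i) has the lowest energy.

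For uniqueness we show that every solution of Eq.~(\ref{kernel}) lies in $P_0{\cal M}$. Let ${\cal R}$ be the ring of polynomials in $\xi_1,\ldots,\xi_A$ modulo the relations $\sum_i\xi_i=0$ and $(\xi_i-\xi_j)^3=0$, and let $\pi_k=\sum_i\xi_i^k/A$. Summing the cubic relation over $j$, and substituting the result back into it, gives
\begin{equation}
\label{ring}
\xi_i^3+3\pi_2\xi_i=\pi_3,\qquad(\xi_i-\xi_j)(\xi_i\xi_j+\pi_2)=0 .
\end{equation}
On the ideal generated by the $\xi_j$ we define an ${\cal R}$-linear map by $U\xi_j=(\xi_j^2-\pi_2)/2$. It is well defined, because it respects the three types of relations among the generators: $\xi_iU\xi_j=\xi_jU\xi_i$, $\sum_jU\xi_j=0$, and $(\xi_i-\xi_j)^2(U\xi_i-U\xi_j)=0$. Equation~(\ref{ring}) also gives $U^2=-\pi_2$. Hence ${\cal R}\oplus\mathbb C\omega$ is a commutative and associative ring if $\omega$ acts as $U$ on this ideal and $\omega^2=-\pi_2$. In this ring $(\xi_j-\omega)^2=0$. A solution $\Psi$ of Eq.~(\ref{kernel}) defines a linear functional $\Lambda(p)=[p(\partial)\Psi](0)$ on ${\cal R}$, and we set $\Lambda(\omega)=0$. Then
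\begin{equation}
\chi(z)=\frac1{L!}\,\Lambda\Big[\Big(\sum_jz_j(\xi_j-\omega)\Big)^L\Big]
\end{equation}
is multilinear, and $P_0\chi=\Lambda[(\sum_jz_j\xi_j)^L]/L!=\Psi$. This proves (i).

Equation~(\ref{split}) does not suffice for $L>M$ or $K\ge3$, since diagrams that do not occur in ${\cal M}$ then compete. We therefore derive a second decomposition. Let $G_{ab}=\sum_i(|\phi_a\rangle\langle\phi_b|)_i$ and $n_a=G_{aa}$, and write $|X|^2=X^\dagger X$. The operator $(1-2\beta)^{l_{12}}$ is the substitution $z_1\to\alpha z_1+\beta z_2$, $z_2\to\beta z_1+\alpha z_2$. For $k\ge0$ the binomial theorem yields
\begin{equation}
\langle c+k,b|(1-2\beta)^{l_{12}}|c,b+k\rangle=\sum_jg_{kj}(b)\,g_{kj}(c),\qquad
g_{kj}(b)=\alpha^{b-j}\beta^{j+k/2}\sqrt{\binom bj\binom{b+k}{j+k}} .
\end{equation}
We set $X_{kj}=\sum_bg_{kj}(b)G_{b,b+k}$, sum over all pairs, and subtract the terms in which both factors act on the same particle. The result is
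\begin{equation}
\label{sos}
H={\cal E}(n)+\sum_{k\ge1}H_k,\qquad H_k=\int\sum_j|X_{kj}|^2d\rho,\qquad
{\cal E}(n)=\tfrac12\,n\cdot In+\epsilon\cdot n .
\end{equation}
With $f_j(a)=\binom aj\beta^j\alpha^{a-j}$, the coefficients are
\begin{equation}
\label{coef}
I^\beta_{ab}=\sum_jf_j(a)f_j(b),\qquad I_{ab}=\int I^\beta_{ab}\,d\rho,\qquad
\epsilon_a=\int\frac{\beta I^\beta_{aa}-1}{2\alpha}\,d\rho .
\end{equation}
To obtain the last formula, note that at fixed $\beta$ the subtraction gives $\epsilon_a=\frac12I^\beta_{aa}-\sum_{k,j\ge0}g_{kj}(a-k)^2$. With $i=j+k$, the sum is
\begin{equation}
\sum_if_i(a)\sum_{j\le i}\binom{a-i+j}{j}\beta^j\alpha^{a-i}
=\frac1\alpha\sum_if_i(a)\sum_{j\le i}f_j(a+1)=\frac{1-I^\beta_{aa}}{2\alpha}+I^\beta_{aa}.
\end{equation}
The first step is the standard relation between the negative binomial and binomial distributions. The second uses $\sum_{j\le i}f_j(a+1)=\sum_{j<i}f_j(a)+\alpha f_i(a)$. The positivity of squares of one-body operators is a classic source of energy bounds~\cite{GP} and is also used in the numerical bootstrap of quantum Hall systems~\cite{Gao}. In Eq.~(\ref{sos}) the squares are ordered so that they annihilate all products of Vandermonde determinants on disjoint sets of particles.

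Let us expand ${\cal E}$ around $\bar n=(A-L,L,0,\ldots)$. We write $\delta=n-\bar n$ and
\begin{equation}
x=\sum_{a\ge2}(a-1)n_a,\qquad\nu_k=\sum_{a\ge k}n_a,\qquad d=2L-A .
\end{equation}
Then $n_0=A-L+x$ and $L-2x\le n_1\le L$. Since $\sum_a\delta_a=\sum_aa\delta_a=0$, any sequence $w$ satisfies
\begin{equation}
\label{tilde}
w\cdot\delta=\sum_{a\ge2}\tilde w_an_a,\qquad
\tilde w_a=w_a-aw_1+(a-1)w_0=\sum_{b=0}^{a-2}(a-1-b)\,\Delta^2w_b ,
\end{equation}
where $\Delta^2w_b=w_b-2w_{b+1}+w_{b+2}$. Thus $w\cdot\delta\ge x\,\Delta^2w_0$ for convex $w$, and $w\cdot\delta\ge-Cx$ for bounded $w$. Equation~(\ref{coef}) shows that ${\cal E}(\bar n)$ equals the expression~(\ref{energy}) at $\tau=L$. This is $E_*$ for $L\le A/2$, and $E_*-m_2d$ for $L\ge A/2$.

The sequence $\epsilon$ is convex, because $I^\beta_{aa}$ is the average of $|\alpha+\beta e^{i\varphi}|^{2a}$ over $\varphi$. We find $\Delta^2\epsilon_0=3(m_3-m_4)$. For $\mu=I\bar n$ we have
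\begin{equation}
\label{mu}
\Delta^2\mu_a=\int\beta^2\alpha^a\left(A-3\beta L+aL\beta^2/\alpha\right)d\rho .
\end{equation}
Let $\alpha_*=1-\min(A/3L,\frac12)$. Then $(\alpha^a-\alpha_*^a)(A-3\beta L)\ge0$, and therefore $\Delta^2\mu_a\ge\alpha_*^a\Delta^2\mu_0=3m_3\alpha_*^a(\ell_cA-L)$. So $\mu$ is convex for $L\le\ell_cA$, and in this range
\begin{equation}
\label{diag}
{\cal E}(n)\ge{\cal E}(\bar n)+3x\left[m_3(\ell_cA-L)+m_3-m_4\right]+\tfrac12\,\delta\cdot I\delta .
\end{equation}
The last term is nonnegative by Eq.~(\ref{coef}).

We can now reduce (ii) and (iii) to a single estimate. There is an eigenbasis of states $R^j\Psi$ with $D\Psi=0$, and the factor $R^j$ does not change the energy. The space $P_0{\cal M}$ is invariant, with the energies~(\ref{energy}). If $\Psi=P_0\Psi$ is orthogonal to this space, it is orthogonal to ${\cal M}$, and so it is supported on $x\ge1$. Moreover, $E_*$ decreases strictly with $L$ for $L<A$, because $m_1-m_2\ge m_2$. It therefore suffices to show that
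\begin{equation}
\label{goal}
\langle H\rangle>E_*\quad\mbox{for every state with $D\Psi=0$ supported on $x\ge1$},
\end{equation}
at the given angular momentum and at all smaller ones.

We turn to (ii). For $L\le A/2$, Eqs.~(\ref{sos}) and (\ref{diag}) give Eq.~(\ref{goal}) at once. For $L>A/2$, the missing energy $m_2d$ must come from $H_1$. For a real sequence $h$, let $D[h]=\sum_bh(b)\sqrt{b+1}\,G_{b,b+1}$. Commuting the two factors gives
\begin{equation}
\label{comm}
|D[h]|^2=|D[h]^\dagger|^2+\kappa\cdot n,\qquad\kappa_a=a\,h(a-1)^2-(a+1)\,h(a)^2 .
\end{equation}
Since $X_{1j}=\sqrt{\beta/(j+1)}\,D[f_j]$, the Cauchy--Schwarz inequality yields
\begin{equation}
\label{h}
H_1\ge\int\beta\left(|D[f_0]|^2+\tfrac12|D[f_1]|^2\right)d\rho\ge|D[h]|^2,\qquad
h=\sqrt{\frac2{3m_3}}\int\beta^2\left(f_0-\tfrac12f_1\right)d\rho .
\end{equation}
Here $h(0)=\sqrt{6m_3}\,\ell_c$ and $h(1)=\sqrt{6m_3}\,(\ell_c-\frac12)$. Because $D[1]=D$ annihilates $\Psi$, we may add a constant to $h$. We choose it so that $\ell=L/A$ replaces $\ell_c$ in these two values. Then $\kappa\cdot\bar n=3m_3\ell d$, while $m_2d=3m_3\ell_cd$.

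The identities $f_j(a)-f_j(a-1)=\beta[f_{j-1}(a-1)-f_j(a-1)]$ and $a\beta f_j(a-1)=(j+1)f_{j+1}(a)$ show that $a|h(a)-h(a-1)|$ is bounded. Hence $\kappa$ is bounded. Combining Eqs.~(\ref{diag}), (\ref{comm}), and (\ref{h}), and using $x\ge1$, we obtain
\begin{equation}
\langle H\rangle-E_*\ge\langle x\rangle\left[3m_3(\ell_c-\ell)A-C\right]-3m_3(\ell_c-\ell)d
\ge\langle x\rangle\left[6m_3(\ell_c-\ell)(A-L)-C\right].
\end{equation}
This is positive in the range stated in (ii), and the last bracket grows as $L$ decreases.

For the converse, let $v=(1,-2,1,0,\ldots)$. Consider the product state with occupations $\bar n+tv$ in which each of the three orbitals is filled by its own component. Its energy is $E_*+3m_3(\ell_cA-L)t+\frac12t^2\,v\cdot Iv+O(A)$. For $\ell_c<\ell<1$ this is below $E_*$ if $t$ is a small fixed fraction of $A$.

From now on we treat the contact interaction, for which $I_{ab}=2^{-a-b}\binom{a+b}{a}$ and
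\begin{equation}
\label{Iv}
(Iv)_a=2^{-a-3}(a^2-5a+2)\ge-\tfrac18,\qquad v\cdot Iv=\tfrac38 .
\end{equation}
Equation~(\ref{tilde}) gives $v\cdot I\delta\ge3x/8$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{quad}
\tfrac12\,\delta\cdot I\delta\ge\tfrac3{16}\,x^2 .
\end{equation}

Let $L>A/2$ and $s=2A-3L\ge0$. We use Eq.~(\ref{h}) without a shift, i.e., $h(b)=(2-b)2^{-b}/\sqrt{12}$. Then $12\kappa_a=-4,\frac72,\frac12$ for $a=0,1,2$, and $12\kappa_a\ge-1$ for $a\ge3$. It follows that $\kappa\cdot\bar n=d/4-s/24$ and $\kappa\cdot\delta\ge-7x/8$. We also have $\Delta^2\epsilon_0=3/16$, $\Delta^2\mu_0=s/8$, and $\Delta^2\mu_1\ge L/16$. Collecting terms gives the operator inequality
\begin{equation}
\label{contact}
H-E_*\ge\frac{s(3x-1)}{24}+\frac{x(3x-11)}{16}+\frac{L\nu_3}{16}+|D[h]^\dagger|^2 .
\end{equation}
Condition~(\ref{explicit}) means $s\ge6$. The sum of the first two terms is $(s-6)/12$ at $x=1$ and increases with $x$. Thus Eq.~(\ref{goal}) could fail only if $s=6$, $n=\bar n+v$, and $D[h]^\dagger\Psi=0$. At fixed $n$, the individual terms of $D$ and of $D[h]^\dagger$ lead to orthogonal states. So $G_{01}$, $G_{10}$, $G_{12}$, and $G_{21}$ would all annihilate $\Psi$. Their commutators then force $n_0=n_1=n_2=1$, which contradicts $s=6$.

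To complete (ii), let $L=\lfloor2A/3\rfloor$, so that $0\le s\le2$. We write
\begin{equation}
\label{r}
I_{a0}+I_{a1}+I_{a2}=\frac{14-3a}8+r_a,\qquad 8r_a=2^{-a}(a^2+7a+14)+3a-14 .
\end{equation}
Then $r_0=r_1=r_2=0$, and $1/16\le r_a\le3a/8$ for $a\ge3$. As a trial function we take the Vandermonde determinant of three particles, multiplied by the pair condensate $P_0\chi$ of the other $A'=A-3$ particles, with $\chi=\chi_{L-3,A-L}$. Both factors have diagonal one-body density matrices. Equations~(\ref{energy}) and (\ref{r}) give the energy
\begin{equation}
\label{trial}
E_*+\frac{s-3}8+\sum_ar_a\langle n_a\rangle .
\end{equation}
The last term is at most $\sum_i\|\partial_i^3P_0\chi\|^2/\|P_0\chi\|^2$. Since $\chi$ is multilinear,
\begin{equation}
\partial_i^3P_0\chi=P_0\left(3\,\partial_iD^2/A'^2-D^3/A'^3\right)\chi .
\end{equation}
From Eq.~(\ref{pair}) we have $\|D^j\chi\|^2\le j!\,(A'/3)^j\|\chi\|^2$. In particular, $\langle L_c\rangle\le1/3$ in the state $\chi$, and $\|P_0\chi\|^2\ge\frac23\|\chi\|^2$. With $\sum_i|\partial_i|^2\le L$, we find that the last term of Eq.~(\ref{trial}) is $O(1/A)$. The trial energy is therefore below $E_*$ for large $A$. The parts of the trial function whose diagrams have more than three rows have $\nu_3\ge1$, and they lie above $E_*$ by Eq.~(\ref{contact}). Hence a state with at most three rows lies below $E_*$.

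We now prove (iii). Let $K=2$, $L>A/2$, and $u=5A-7L\ge0$. Beyond $L=2A/3$ the coefficient $\tilde\mu_2=s/8$ is negative. We show that with two components, the squares in Eq.~(\ref{sos}) supply a compensating energy proportional to $n_2$.

The bosons in orbital $a$ carry an isospin $\bm T_a$ of length $n_a/2$. For $a\ne b$,
\begin{equation}
|G_{ab}|^2=n_b+\tfrac12n_an_b+2\,\bm T_a\cdot\bm T_b .
\end{equation}
With $\bm Q=5\bm T_0+2\bm T_1$, this gives
\begin{align}
5|G_{02}|^2+2|G_{12}|^2&=7n_2+\tfrac12n_2(5n_0+2n_1)+2\,\bm T_2\cdot\bm Q,\\
\bm Q^2&=\tfrac14(5n_0-2n_1)^2+10|G_{01}|^2+\tfrac{25}2n_0-8n_1 .
\end{align}
The operator $2\bm T_2$ is a sum of $n_2$ Pauli vectors $\bm\sigma$. Each of them satisfies
\begin{equation}
(\bm\sigma\cdot\bm Q)^2=\bm Q^2-\bm\sigma\cdot(25\bm T_0+4\bm T_1)\le\tfrac14(5n_0-2n_1)^2+B,\qquad B=10|G_{01}|^2+CA .
\end{equation}
The square root is operator monotone, $B$ commutes with the $n_a$, and $5n_0-2n_1\ge u\ge0$. Thus $\bm\sigma\cdot\bm Q\ge-\frac12(5n_0-2n_1)-B^{1/2}$. For any $0<\eta\le1$ we obtain
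\begin{equation}
\label{spin}
\frac{|G_{02}|^2}{16}+\frac{|G_{12}|^2}{40}\ge\frac{n_1n_2}{40}-\frac{n_2B^{1/2}}{80}
\ge\frac{n_1n_2}{40}-\frac{n_2^2}{40\eta}-\frac\eta{64}|G_{01}|^2-C\eta A .
\end{equation}

Next we extract the left-hand side of Eq.~(\ref{spin}) from $H_1$ and $H_2$. First,
\begin{equation}
H_2\ge\tfrac14\big|X_{20}-\sqrt3X_{21}\big|^2=\tfrac1{16}\Big|G_{02}+\sum_{b\ge2}y_bG_{b,b+2}\Big|^2,\qquad
y_b=(1-b)2^{-b}\sqrt{\binom{b+2}2},
\end{equation}
and $|y_b|\le1$. We expand and drop the square of the sum. A cross term $G_{20}G_{b,b+2}+{\rm h.c.}$ is the sum of $|2,b\rangle\langle0,b+2|+{\rm h.c.}$ over ordered pairs of particles. It therefore lies between $\pm(n_2n_b+n_0n_{b+2})$, and
\begin{equation}
\label{H2}
H_2\ge\tfrac1{16}\left(|G_{02}|^2-n_2\nu_2-n_0\nu_4\right).
\end{equation}
Second, with $D_j=D[f_j]$ we have
\begin{equation}
\label{H1}
H_1\ge S+\tfrac1{20}|D_1|^2,\qquad S=\tfrac12|D_0|^2+\tfrac15|D_1|^2 .
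\end{equation}
We write $\sqrt2D_1=G_{12}+Y$ and $D_0-D_1=G_{01}+Y'$. The remainders $Y$ and $Y'$ are combinations of the $G_{b,b+1}$ with $b\ge2$. Their squared coefficients are $2b^2(b+1)4^{-b}\le\frac32$ and $(b-1)^2(b+1)4^{-b}\le\frac14$, respectively. Both preserve the set of the $\nu_2$ particles in orbitals $a\ge2$. The Cauchy--Schwarz inequality for the sum over this set gives $|Y|^2\le\frac32\nu_2\nu_3$ and $|Y'|^2\le\frac14\nu_2\nu_3$. Since $|D_1|^2\le5S$ and $|D_0-D_1|^2\le7S$, it follows that
\begin{equation}
\label{G}
|G_{12}|^2\le2|D_1|^2+10\eta S+\frac3\eta\,\nu_2\nu_3,\qquad|G_{01}|^2\le14S+\tfrac12\nu_2\nu_3 .
\end{equation}
Equations~(\ref{spin}) and (\ref{H2})--(\ref{G}) combine to
\begin{align}
H_1+H_2&\ge\Big(1-\frac{15\eta}{32}\Big)S+\frac{n_1n_2}{40}-\frac{n_2\nu_2+n_0\nu_4}{16}
-\frac1\eta\Big(\frac{n_2^2}{40}+\frac{\nu_2\nu_3}{12}\Big)-C\eta A\nonumber\\
&\ge\Big(1-\frac{15\eta}{32}\Big)S+\frac{Ln_2}{40}-\frac{(A-L)\nu_4}{16}
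-\Big(\frac9{80}+\frac1{24\eta}\Big)x^2-C\eta A .
\label{H12}
\end{align}
The second line uses $n_1\ge L-2x$, $n_0=A-L+x$, and $\nu_2\le n_2+2\nu_3\le x$.

We bound $S\ge|5D_0-2D_1|^2/70$ by Eq.~(\ref{comm}) with $h(b)=(5-2b)2^{-b}/\sqrt{70}$. The sequence $\kappa$ is bounded, and $\kappa\cdot\bar n=d/4-3u/140$. The term containing $S$ in Eq.~(\ref{H12}) is thus at least $d/4-3u/140-Cx-C\eta A$.

It remains to collect the terms linear in the $n_a$. We have
\begin{equation}
\tilde\mu_a=(A-L)\left(2^{-a}+\frac a2-1\right)-\frac L2\left[1-(a+1)2^{-a}\right],
\end{equation}
and hence
\begin{equation}
\label{lin}
\tilde\mu_2+\frac L{40}=\frac u{20},\qquad\tilde\mu_3=\frac u8,\qquad
\tilde\mu_a-\frac{A-L}{16}\ge\frac{(a-1)u}{20}\quad(a\ge4).
\end{equation}
For the last inequality, insert $A-L=(u+2L)/5$. The number $c_a=2^{-a}+a/2-17/16$ satisfies $c_a\ge(a-1)/4$. The coefficient of $L$ is positive, because $2c_4/5>11/32$ and $2c_a/5>1/2$ for $a\ge5$. Adding Eqs.~(\ref{quad}), (\ref{H12}), and (\ref{lin}), and using $\epsilon\cdot\delta\ge0$, we arrive at
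\begin{equation}
\label{two}
H-E_*\ge\frac{ux}{20}-\frac{3u}{140}-Cx+\Big(\frac3{40}-\frac1{24\eta}\Big)x^2-C\eta A .
\end{equation}
This holds on all two-component states of angular momentum $L$, whether or not $D\Psi=0$.

Small and large $x$ call for different values of $\eta$, so we localize in $x$, in the spirit of Ref.~\cite{LS}. Let $x_0=A^{3/5}$. We choose functions $\theta_1(x)$ and $\theta_2(x)$ with $\theta_1^2+\theta_2^2=1$ and slopes at most $C/x_0$, such that $\theta_1=0$ for $x\ge2x_0$ and $\theta_2=0$ for $x\le x_0$. The matrix elements of $H-\sum_i\theta_iH\theta_i$ are those of $H$ multiplied by $\frac12\sum_i[\theta_i(x)-\theta_i(x')]^2$. A collision changes $n_0$, and thus $x$, by at most one, and $\|H\|\le A^2/2$. The norm of this difference is therefore at most $CA^2/x_0^2=CA^{4/5}$.

Let $\Psi$ be supported on $x\ge1$. We apply Eq.~(\ref{two}) to $\theta_1\Psi$ with $\eta=A^{-1/5}$ and to $\theta_2\Psi$ with $\eta=1$. In both cases its right-hand side is at least $x(u/35-CA^{4/5})$. If $u$ exceeds a sufficiently large multiple of $A^{4/5}$, we conclude that
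\begin{equation}
\langle H\rangle-E_*\ge u/35-CA^{4/5}>0 .
\end{equation}
Smaller angular momenta have larger $u$ or are covered by (ii). This proves Eq.~(\ref{goal}) in the range~(\ref{fiveseventh}).

To see that $5/7$ is sharp, we condense the two components in the orbitals $\sqrt{p_0}\,\phi_0+\sqrt{p_2}\,\phi_2$ and $\sqrt{p_1}\,\phi_1-\sqrt{p_3}\,\phi_3$, whose squared norms are the population fractions. We take $p_0=1-\ell+p_2+2p_3$ and $p_1=\ell-2p_2-3p_3$. The energy divided by $A^2$ tends to
\begin{equation}
\tfrac12\,p\cdot Ip+\tfrac14\left(p_0p_2-\sqrt{3p_0p_1p_2p_3}+p_1p_3\right).
\end{equation}
For small $p_2$, we choose the small $p_3$ that satisfies $p_1p_3=\frac34p_0p_2$. The energy then differs from $\lim E_*/A^2$ by $(5-7\ell)(p_2/16+p_3/8)+O(p_2^2)$, which is negative for $\ell>5/7$.

The difference stays negative if we move a little weight from $p_1$ to $p_0$. After this change, the angular momentum is at most $L$ with probability tending to one. Since $H\ge0$, there is an eigenstate with angular momentum $L'\le L$ and energy below $E_*$. Multiplication by $R^{L-L'}$ gives it the required angular momentum. For small enough $p_2$ and a small enough shift, its majority population exceeds $M$, so isospin lowering gives it the required populations. This completes (iii).

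Finally, we prove (iv). Let $n^*=(q,q,q,0,\ldots)$, and now let $\delta=n-n^*$. For the contact interaction $\epsilon_a=I_{aa}/2-1$, and ${\cal E}(n^*)=33q(q-1)/16=11A(A-3)/48$. Terms linear in $a$ do not contribute to sums against $\delta$. Equation~(\ref{r}) therefore gives
\begin{equation}
\label{btc}
{\cal E}(n)-{\cal E}(n^*)=\tfrac12\,\delta\cdot I(\delta+v)+\sum_{a\ge3}\left(qr_a+\tfrac12r'_a\right)n_a,\qquad
r'_a=I_{aa}-(Iv)_a+\frac{a-6}8 .
\end{equation}
Here $r'_a=0$ for $a\le3$, and $r'_a=\frac5{128},\frac{29}{256},\frac{215}{1024}$ for $a=4,5,6$. For $a\ge7$ we have $r'_a>0$, because $(Iv)_a\le1/64$.

The first term in Eq.~(\ref{btc}) is at least $-v\cdot Iv/8=-3/64$. If any orbital $a\ge3$ is occupied, the second term is at least $1/16$, and the total is positive. Otherwise $\delta=tv$ with an integer $t$, and the total is $3t(t+1)/16\ge0$. Thus $H\ge{\cal E}(n^*)$.

A state attains this bound only if it is supported on $t=0$ and $t=-1$ and is annihilated by all $X_{kj}$ with $k\ge1$. The matrix $g_{kj}(b)$ is triangular in $j$ and $b$ with a nonzero diagonal. Hence all $G_{ab}$ with $a<b$ annihilate the state, and each of its components with fixed $n$ is a highest-weight vector. This requires $n_0\ge n_1$ and excludes $t=-1$. By Schur--Weyl duality~\cite{FH}, the highest-weight vectors with $n=n^*$ form a single copy of the diagram $[q,q,q]$, spanned by the products of $q$ Vandermonde determinants. They attain the bound by Eq.~(\ref{sos}), and (iv) follows.

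Reference~\cite{R1} also anticipated a condensate of singlet $K$-tuples at $L=(K-1)A/2$ for general $K$. By (ii) and (iv), it is the yrast state for $K=2$ and $K=3$. For $K\ge4$ and large $A=Kq$ it is not. Its energy is ${\cal E}(q,\ldots,q)$, and Eq.~(\ref{Iv}) gives $\sum_{a<K}(Iv)_a=K(3-K)2^{-K-2}<0$. A product state with one component per orbital and occupations $(q,\ldots,q)+tv$ is therefore lower by an amount of order $A^2$ when $t$ is a small fixed fraction of $q$.

In summary, we proved that the pair condensates of Ref.~\cite{PRK} and the triplet condensate of Ref.~\cite{R1} are unique yrast states. The pair wave functions are the same for all interactions, but the range in which they are ground states depends on the interaction and on the number of components. For contact forces it ends at $L/A=\max(M/A,5/7)$ for two components, and at $L/A=2/3$ for three or more. We have not determined the two-component limit for other forces, and we do not claim that the correction $A^{4/5}$ in Eq.~(\ref{fiveseventh}) is optimal.

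\end{document}
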